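\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\sfQ}{\mathsf Q}
\newcommand{\sfT}{\mathsf T}
\newcommand{\mcM}{\mathcal M}
\newcommand{\mcS}{\mathcal S}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\theenumi}{\roman{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title[Splitting graphs and stable embedded topology]{Splitting graphs and the stable classification of plane curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

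\begin{abstract}
Two complex plane curves are called stably equivalent if their pull-backs by generic endomorphisms of the plane, of some common degree, have the same embedded topology. We classify all reduced plane curves up to stable equivalence. The complete invariant consists of the splitting graph of the universal cover, decorated by the links of the singular points, and one rational homology class. The class can be omitted if the fundamental group is finite or virtually free, or if the curve splits into finitely many components in the universal cover. This determines which Zariski pairs survive all generic Kummer covers.
\end{abstract}

\maketitle

\section{Introduction}

By a \textit{plane curve} we mean a reduced algebraic curve $C\subset\PP^2:=\CC\PP^2$. Its \textit{embedded topology} is the homeomorphism type of the pair $(\PP^2,C)$. Many invariants of this pair record how $C$ splits in Galois covers of the plane. The purpose of this paper is to determine how much of the embedded topology they see.

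Zariski \cite{zariski} found that the fundamental group of the complement of a sextic with six cusps depends on the position of the cusps. Following Artal \cite{artal}, two curves with the same combinatorics and different embedded topology form a \textit{Zariski pair}. There are Zariski pairs with isomorphic fundamental groups, and several invariants were designed to detect them. Among these are the splitting type \cite{bannai}, the splitting number \cite{shirane1}, the linking invariant \cite{gm}, torsion divisors \cite{abst}, and Shirane's splitting graph \cite{shirane2} and $G$-combinatorial type \cite{shirane3}. Other pairs are detected by lattices of K3 surfaces \cite{shimada,degtyarev}.

Much less is known about sufficient conditions for two curves to have the same embedded topology. Equivalence of braid monodromies is sufficient, by theorems of Kulikov--Teicher and Carmona (see \cite{survey}), but the converse in \cite{acc} requires adding lines to the curves. The splitting graph is a complete invariant for Artal arrangements, which consist of a smooth curve and three lines \cite{shirane2}. The proof rests on a description of the connected components of the equisingular families, which is not available in general. So we consider the following problem.

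\begin{prob}\label{prob}
What do two plane curves have in common topologically if they split in the same way in all Galois covers?
\end{prob}

Our answer uses a standard construction. Let $f:\PP^2\to\PP^2$ be a morphism given by forms of degree $k$. Assume that $f$ is transversal to the smooth part of $C$ and unramified over the singular points. Such morphisms form a connected family, so the embedded topology of the \textit{generic pull-back}
\[ C^{[k]}:=f^{-1}(C) \]
does not depend on $f$. One may take the Kummer cover $(x^k:y^k:w^k)$ in generic coordinates. This construction is used to produce infinite series of Zariski pairs from a single one (see \cite{oka,aco}). We call $C$ and $C'$ \textit{stably equivalent} if $C^{[k]}$ and $C'^{[k]}$ have the same embedded topology for some $k\geq1$.

Let $Q(C)$ be the set of components lying over $C$ in the universal cover of $\PP^2\setminus C$. Its elements color the link of each singular point. We call this structure the \textit{splitting data} of $C$ (Definition~\ref{def: data}). It determines the splitting graphs of $C$ for all Galois covers. An equivalence $\psi$ between the splitting data of two curves has a \textit{difference class} $\delta(\psi)$, which lies in a rational vector space (Definition~\ref{def: delta}).

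\begin{thm}\label{thm: main}
For any two plane curves $C$ and $C'$, the following are equivalent.
\begin{enumerate}
\item $C$ and $C'$ are stably equivalent.
\item There is $k_0\geq1$ such that $C^{[k]}$ and $C'^{[k]}$ have the same embedded topology for every sufficiently large multiple $k$ of $k_0$.
\item After replacing $C'$ by its complex conjugate if necessary, there is an equivalence $\psi$ of the splitting data with $\delta(\psi)=0$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm: complete}
Assume that $Q(C)$ is finite, or that $\pi_1(\PP^2\setminus C)$ is virtually free. Then $C'$ is stably equivalent to $C$ if and only if $C'$ or its complex conjugate has splitting data equivalent to those of $C$.
\end{thm}

Both assumptions hold when the fundamental group is finite. For curves with abelian fundamental group and at most two branches at each point, the splitting graph of one abelian cover is a complete stable invariant (Corollary~\ref{cor: abelian}). By Theorem~\ref{thm: main}, a Zariski pair detected by splitting data remains a Zariski pair after every generic pull-back. In contrast, every Zariski pair of irreducible curves with cyclic fundamental groups ceases to be one for large $k$ (Corollary~\ref{cor: cyclic}). Such pairs exist \cite{degtyarev}, so the pull-back cannot be omitted from the theorems. We give no bound on $k$, and no example of curves that are separated only by $\delta$.

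The homeomorphisms are constructed by topological methods. We show that the invariants determine a curve up to unknotted handles, after a preliminary pull-back. A further pull-back of large degree $l$ contains $l^2$ copies of the curve, and it also contains topologically unknotted handles away from these copies. The same handles can then be used $l^2$ times, to exchange the copies one after another.

Several ingredients are borrowed. Colorings by quandles go back to Joyce \cite{joyce} and Matveev; see also \cite{fr}. Our classifying space is a variant of those used for racks \cite{frs} and for branched covers, and $\delta$ is an analog of the quandle homotopy invariant of knotted surfaces \cite{nosaka}. Proposition~\ref{prop: handles} extends the stabilization theorem of Baykur--Sunukjian \cite{bs} for cyclic groups. Lemma~\ref{lem: words} is an argument of Conway--Parker type (cf.\ \cite{fv}). The use of Freedman's theorem to remove handles from algebraic curves is due to Rudolph \cite{rudolph1}, and the form we need relies on Conway--Powell \cite{cp}.

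Section~\ref{sec: colorings} treats colorings and unknotted handles. In Section~\ref{sec: data} we define the invariants, prove their invariance, and prove that $\delta$ vanishes under the assumptions of Theorem~\ref{thm: complete}. In Section~\ref{sec: stable} we construct the homeomorphisms.

\section{Colorings of pairs}\label{sec: colorings}

Manifolds are oriented, and smooth unless otherwise stated. A \textit{pair} $(M,\Sigma)$ consists of a manifold and a properly embedded submanifold of codimension two. We often denote it by $M$ alone.

\begin{defin}
An \textit{augmented quandle} $\sfQ=(G,Q)$ consists of a group $G$, a $G$-set $Q$ and a map $\mu:Q\to G$ such that $\mu(gq)=g\mu(q)g^{-1}$ and $\mu(q)q=q$.

A \textit{$\sfQ$-coloring} of $(M,\Sigma)$ consists of a principal $G$-bundle over $M\setminus\Sigma$ and an equivariant locally constant function $c$ with values in $Q$, defined on the part of the bundle over a punctured tubular neighborhood of $\Sigma$. We require that the lift of a positive meridian starting at $y$ ends at $\mu(c(y))y$.

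An \textit{isomorphism} of colored pairs is a diffeomorphism of pairs preserving both orientations, together with a lift to the bundles which preserves $c$.
\end{defin}

Let $M$ be connected. Put $G=\pi_1(M\setminus\Sigma)$, and let $Q$ be the set of components of the preimage of the punctured tubular neighborhood in the universal cover. This gives the \textit{fundamental quandle} $\sfQ(M)$. The set $Q$ also consists of the homotopy classes of paths from the base point to $\Sigma$ which meet $\Sigma$ only at the end, so $\sfQ(M)$ is a topological invariant. The $\sfQ$-colorings correspond to the morphisms $\sfQ(M)\to\sfQ$ up to conjugation. A coloring is \textit{universal} if this morphism is an isomorphism.

Let $q_i$ be representatives of the orbits in $Q$, let $P_i$ be their stabilizers, and put $\mu_i:=\mu(q_i)$. Since $\mu_i$ is central in $P_i$, we can form the group
\[ N_i:=(P_i\times\RR)/\gen{(\mu_i,-1)}. \]
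The projection $N_i\to\RR/\ZZ$ has kernel $P_i$. It defines an oriented disc bundle $D_i\to BN_i$ with $\partial D_i=BP_i$. We attach these bundles to $BG$ by the mapping cylinders of $BP_i\to BG$, and put
\[ Z(\sfQ):=BG\cup\bigcup_iD_i. \]
The Thom isomorphism gives an exact sequence
\begin{equation}\label{eq: thom}
\bigoplus_iH_{n-1}(BN_i)\to H_n(G)\to H_n(Z(\sfQ))\to\bigoplus_iH_{n-2}(BN_i).
\end{equation}

For a colored pair, let $\Sigma_i$ be the part of $\Sigma$ colored by the orbit of $q_i$. The part of $c^{-1}(q_i)$ over the normal circle bundle is a principal $N_i$-bundle over $\Sigma_i$, where $\RR$ acts by lifting the rotations. Hence a coloring has a \textit{classifying map} $M\to Z(\sfQ)$. It is unique up to homotopy, and it can be chosen to extend a given classifying map on $\partial M$. Conversely, a map transversal to the zero sections $BN_i$ defines a colored pair. Classifying maps also exist for locally flat surfaces in topological $4$-manifolds, because normal bundles exist and are unique, also relative to the boundary \cite[\S9.3]{fq}.

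Thus a closed colored pair $M$ of dimension $n$ has a class $[M]\in H_n(Z(\sfQ))$, which is invariant under colored bordism. If we cut $M$ along a hypersurface and reglue it by an automorphism, then $[M]$ changes by the class of the mapping torus. The class of the mapping torus is additive under composition of automorphisms.

A \textit{punctured ball} is a $4$-ball from which the interiors of finitely many disjoint inner balls have been removed.

\begin{lem}\label{lem: connected}
Let $\sfQ$ be the fundamental quandle of a surface in a punctured ball $Y$. Then $Z(\sfQ)$ is $2$-connected.
\end{lem}

\begin{proof}
The group $G$ is generated by meridians, so $Z(\sfQ)$ is simply connected. The map from the exterior of $\Sigma$ to $BG$ is $2$-connected, and each map $\Sigma_i\to BN_i$ is surjective on $\pi_1$. By the Thom isomorphism, the classifying map satisfies $H_2(Z(\sfQ),Y)=0$. Finally $H_2(Y)=0$.
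\end{proof}

In this situation every $\alpha\in H_3(Z(\sfQ))=\pi_3(Z(\sfQ))$ is the class of a colored link in $S^3$. Let $z\in G$ be central and act trivially on $Q$. We write $z\cdot\alpha\in H_4(Z(\sfQ))$ for the class of the product of this colored link with a circle of holonomy $z$. Passing to a cover of the circle shows that $z^k\cdot\alpha=k(z\cdot\alpha)$.

\begin{lem}\label{lem: central}
Assume that $Z:=Z(G,Q)$ is $2$-connected. Let $R\subset G$ be a central subgroup acting trivially on $Q$. Let $z\in R$ have infinite order, and assume that $R/\gen z$ is a torsion group. Put $\bar Z:=Z(G/R,Q)$.
\begin{enumerate}
\item The kernel of $H_4(Z;\QQ)\to H_4(\bar Z;\QQ)$ is spanned by the classes $z\cdot\alpha$.
\item Let $E$ be a circle bundle over a closed $3$-dimensional pair $W$, colored so that the fibers have holonomy $z$. If the induced $(G/\gen z,Q)$-coloring of $W$ is bordant to the one induced by a colored link of class $\alpha$, then $[E]=z\cdot\alpha$.
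\item If $H_4(Z;\QQ)=0$, then the square of any non-zero class in $H^2(\bar Z;\QQ)$ is injective as a linear form on $H_4(\bar Z;\QQ)$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Z':=Z(G/\gen z,Q)$. For $J=G,P_i,N_i$, the group $(J\times\RR)/\gen{(z,-1)}$ maps onto $\RR/\ZZ$ with kernel $J$, and onto $J/\gen z$ with kernel $\RR$. Using the classifying spaces of these groups, we realize $Z\to Z'$ as a principal circle bundle. The bundle $E$ in (ii) is its pull-back, so $[E]$ is the transfer of $[W]\in H_3(Z')$. In particular $z\cdot\alpha$ is the transfer of the image of $\alpha$. This proves (ii).

On each of the pieces from which it is glued, the map $Z'\to\bar Z$ has the rationally acyclic fiber $B(R/\gen z)$. Hence it is a rational homology equivalence. Now (i) and (iii) follow from the Gysin sequence
\[ H_3(Z')\to H_4(Z)\to H_4(Z')\xrightarrow{\cap e}H_2(Z')\to H_3(Z)\to H_3(Z')\to0 \]
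and from the isomorphism $\cap e:H_2(Z')\to H_0(Z')$.
\end{proof}

To \textit{attach an unknotted handle} to a surface means to take its connected sum with a standard torus in a small ball.

\begin{prop}\label{prop: handles}
Let $\Sigma$ and $\Sigma'$ be surfaces in a punctured ball $Y$, with universal $\sfQ$-colorings which agree on $\partial Y$. Assume that their classifying maps are homotopic relative to $\partial Y$. Then $\Sigma$ and $\Sigma'$ become isotopic relative to $\partial Y$ after unknotted handles are attached to both.
\end{prop}

\begin{proof}
Consider an arc with its ends on a colored surface and its interior in the complement. Call it \textit{monochromatic} if its lifts have the same color at both ends. Attaching an oriented tube along such an arc gives a colored surface. Up to isotopy the result depends only on the homotopy class of the arc, where the ends may move on the surface \cite{boyle}. If the coloring is universal, a lift of a monochromatic arc joins a component to itself in the universal cover. The arc is then homotopic to a short arc. So the tube is an unknotted handle, and the new coloring is again universal.

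By transversality, the homotopy gives a colored cobordism in $Y\times[0,1]$ which is a product along $\partial Y$. We make the height a Morse function on it. Since the codimension is two, general position allows us to arrange the critical points in order of increasing index (see \cite{bp}). Let $\Sigma''$ be a level between the indices $1$ and $2$. It is obtained from $\Sigma\sqcup S$ by attaching tubes along a family $a$ of monochromatic arcs, where $S$ is a union of spheres bounding disjoint $3$-balls in $Y\setminus\Sigma$. In the same way it is obtained from $\Sigma'\sqcup S'$ by a family $a'$.

The bundle over $Y\setminus\Sigma$ is connected, and every color occurs over $\Sigma$. Hence each sphere of $S$ can be joined to $\Sigma$ by a monochromatic arc whose interior misses the $3$-balls. Let $b$ be the family of these arcs, and choose $b'$ in the same way for $S'$. After sliding the ends off the tubes, we regard both as families of monochromatic arcs on $\Sigma''$. Let $\Sigma'''$ be the result of attaching tubes to $\Sigma''$ along $b$ and $b'$.

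Attaching only the tubes $b$ to $\Sigma\sqcup S$ gives a surface isotopic to $\Sigma$, with its universal coloring. The remaining tubes $a$ and $b'$ are therefore unknotted handles. Thus $\Sigma'''$ is $\Sigma$ with unknotted handles attached. By symmetry it is also $\Sigma'$ with unknotted handles attached.
\end{proof}

\section{Splitting data and embedded topology}\label{sec: data}

\subsection{Splitting data of plane curves}

Let $C=C_1+\dots+C_r$ be a plane curve of degree $d$. Choose a Milnor ball $B_p$ at each singular point $p$, and let $L_p$ be the pair $(\partial B_p,C\cap\partial B_p)$. Let $X$ be the pair obtained from $(\PP^2,C)$ by removing the interiors of these balls.

Let $\sfQ(C)=(G,Q)$ be the fundamental quandle of the preimage of $X$ under the Hopf map $S^5\to\PP^2$, and let $z\in G$ be the class of a fiber. Then $z$ is central, it acts trivially on $Q$, and $G/\gen z=\pi_1(\PP^2\setminus C)$. So $Q$ is the set $Q(C)$ of the introduction. The image of $z$ in $G^{\rm ab}=\ZZ^r$ is $\sum(\deg C_i)\mu_i$. A section of the Hopf map over $B_p$ makes $L_p$ a $\sfQ(C)$-colored link.

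If the line at infinity is transversal to $C$, then $\sfQ(C)$ is also the fundamental quandle of the affine part of $X$. Indeed, over the affine part the Hopf bundle contributes a direct factor $\ZZ$. Restoring the fibers at infinity identifies its generator with a large loop in a generic line. This loop is central in the affine group, and it is a longitude of every $C_i$ at infinity. So it acts trivially on the affine quandle.

\begin{defin}\label{def: data}
The \textit{splitting data} of $C$ consist of $\sfQ(C)$, the element $z$, and the colored links $L_p$. An \textit{equivalence} from the splitting data of $C$ to those of $C'$ is an isomorphism $\psi:\sfQ(C)\to\sfQ(C')$ with the following properties:
\begin{enumerate}
\item $\psi(z)^a=z'^a$ for some $a\geq1$;
\item if the quandles are identified by $\psi$, there is an isomorphism of colored pairs $\varphi:\coprod_pL_p\to\coprod_{p'}L_{p'}$.
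\end{enumerate}
We call $\varphi$ a \textit{matching} for $\psi$.
\end{defin}

By (i) and (ii), corresponding components have the same degree and the same geometric genus.

\begin{rem}\label{rem: graph}
Let $\phi$ be a finite Galois cover of $\PP^2$ branched at most along $C$, given by a normal subgroup $J\subset G$ containing $z$. The irreducible components of $\phi^{-1}(C)$ form the set $J\backslash Q$. The points over $p$ are the components of the quotient by $J$ of the bundle on $L_p$. The local branches are the components of its part over the punctured neighborhood of the link, and the coloring tells which irreducible component contains each of them. Hence the splitting data determine the splitting graphs of \cite{shirane2}, extended to include the branch locus.
\end{rem}

Let $R\subset G$ be the group of elements which act trivially on $Q$ and have a positive power in $\gen z$. It is central, because meridians generate $G$. Every equivalence preserves it. Put
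\[ Z:=Z(G,Q),\qquad \bar Z:=Z(G/R,Q). \]
Lemmas~\ref{lem: connected} and~\ref{lem: central} apply to these spaces, and $X$ is colored by $(G/R,Q)$. Let $T\subset H_4(\bar Z;\QQ)$ be the subspace spanned by the mapping tori of the automorphisms of the $\sfQ(C)$-colored links $L_p$.

\begin{defin}\label{def: delta}
Let $\psi$ be an equivalence with a matching $\varphi$, and put $M_\varphi:=X\cup_\varphi(-X')$. The \textit{difference class} of $\psi$ is
\[ \delta(\psi):=[M_\varphi]\in H_4(\bar Z;\QQ)/T. \]
\end{defin}

Two matchings differ by an automorphism of $\coprod L_p$. Its mapping torus is a disjoint union of mapping tori of automorphisms of single links. So $\delta(\psi)$ does not depend on $\varphi$.

\begin{thm}\label{thm: invariance}
Let $h:(\PP^2,C)\to(\PP^2,C')$ be a homeomorphism which acts trivially on $H_2(\PP^2)$. Then $h$ induces an equivalence $\psi$ with $\delta(\psi)=0$.
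\end{thm}

\begin{proof}
The map $h$ preserves the orientations of $\PP^2$ and of the components, and it lifts to the Hopf bundle. Hence it induces an isomorphism $\psi$ with $\psi(z)=z'$. We identify the two topological pairs by $h$, and choose the Milnor balls $B'_p$ of $C'$ in the interior of the balls $B_p$. Put $W_p:=B_p\setminus\operatorname{Int}B'_p$, so that $X'=X\cup\bigcup W_p$.

Let $\sfQ_p$ be the fundamental quandle of $B_p\setminus\{p\}$. The two systems of conical neighborhoods of $p$ can be nested alternately. It follows that the $\sfQ_p$-colorings of $\partial B_p$ and $\partial B_p'$ are both universal. The link of a singular point is non-split and non-trivial. So its exterior is irreducible and aspherical, with incompressible boundary. Consequently both classifying maps $S^3\to Z(\sfQ_p)$ are homotopy equivalences.

For the same reason, the isomorphism between the two link quandles is induced by a homotopy equivalence of the exteriors which restricts to a homotopy equivalence of their boundaries. By Waldhausen \cite[Theorem~6.1]{waldhausen}, such a map is homotopic, as a map of pairs, to a diffeomorphism. This diffeomorphism preserves meridians, so it extends to a diffeomorphism $\varphi_p:\partial B_p\to\partial B'_p$ compatible with the $\sfQ_p$-colorings. The two classifying maps are bordant through $W_p$ and have the same degree $\pm1$. Hence $\varphi_p$ preserves the orientation.

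The maps $\varphi_p$ form a matching $\varphi$. Let $\widehat W_p$ be obtained by gluing the two ends of $W_p$ by $\varphi_p$. The two copies of $X$ in $M_\varphi$ cancel, so $[M_\varphi]=-\sum_p[\widehat W_p]$. The coloring of $\widehat W_p$ is induced by a $\sfQ_p$-coloring, and $H_4(Z(\sfQ_p))=H_4(S^3)=0$. Therefore $[M_\varphi]=0$.
\end{proof}

\begin{lem}\label{lem: pullback}
The morphism $f$ induces an isomorphism $\sfQ(C^{[k]})\to\sfQ(C)$ which sends the fiber class to $z^k$. Under these identifications, the equivalences from $C^{[k]}$ to $C'^{[k]}$ are exactly the equivalences from $C$ to $C'$, and the difference class is multiplied by $k^2$.
\end{lem}

\begin{proof}
For the first assertion we may deform $f$ to $(x,y)\mapsto(x^k,y^k)$ in generic affine coordinates. The statement about $G$ is then known (cf.\ \cite{oka}), and we recall the reason. By the product theorem of Oka--Sakamoto for transversal curves \cite{os}, the complement of $C\cup\{xy=0\}$ has fundamental group $G\times\ZZ^2$. Its preimage has group $G\times(k\ZZ)^2$, and restoring the axes kills the second factor.

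Over the smooth affine part of $C_i$, the Galois group $(\ZZ/k)^2$ is generated by the inertia groups at the axes. So the preimage of this part is connected, and the induced map on fundamental groups is surjective. The same then holds for the normal circle bundles. Thus the orbits and their stabilizers correspond. The lift of $f$ to $\CC^3$ is homogeneous of degree $k$, so the fiber class maps to $z^k$.

The group $R$ is unchanged, and the colored links of $C^{[k]}$ are those of $C$, each repeated $k^2$ times. This proves the second assertion and shows that $T$ is unchanged. A matching $\varphi$ lifts to a matching $\tilde\varphi$ of the pull-backs. The resulting map $M_{\tilde\varphi}\to M_\varphi$ has degree $k^2$ and preserves the colorings.
\end{proof}

\subsection{Vanishing of the difference class}

\begin{thm}\label{thm: vanishing}
If $\pi_1(\PP^2\setminus C)$ is virtually free or $Q(C)$ is finite, then $\delta(\psi)=0$ for every equivalence $\psi$ from $C$ to a plane curve $C'$.
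\end{thm}

\begin{proof}
First let $\pi:=G/\gen z$ be virtually free. Then $H_4(G;\QQ)=0$. Since $\mu_i$ has infinite order in $G$, we have $BN_i\simeq B(P_i/\gen{\mu_i})$. If $\mu_i$ has infinite order in $\pi$, its centralizer in $\pi$ is virtually cyclic, and so is $P_i/\gen{\mu_i}$. Otherwise $P_i/\gen{\mu_i}$ and the virtually free group $P_i/\gen z$ both map onto $P_i/\gen{\mu_i,z}$ with finite kernel. In both cases $H_2(BN_i;\QQ)=0$, so $H_4(Z;\QQ)=0$ by \eqref{eq: thom}. The sum of the Thom classes is a non-zero class in $H^2(\bar Z;\QQ)$, and its square takes the value $C^2-C'^2=0$ on $[M_\varphi]$. By Lemma~\ref{lem: central} (iii), $[M_\varphi]=0$.

Now let $Q$ be finite. The kernel $K$ of the action on $Q$ is central and of finite index in $G$. By Schur's theorem, $G\to\ZZ^r$ has finite kernel. If $r=1$, then $\pi$ is finite and the first case applies. Assume $r\geq2$. Put $H:=H_1(\PP^2\setminus C)/\text{torsion}$ and $V:=H\otimes\QQ$. With rational coefficients, the sequence \eqref{eq: thom} for $\bar Z$ reads
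\[ \bigoplus_i\Lambda^3(V/\mu_i)\xrightarrow{\ \mu_i\wedge\ }\Lambda^4V\to H_4(\bar Z;\QQ)\to\bigoplus_i\Lambda^2(V/\mu_i). \]
The $\mu_i$ span $V$, so the last map is injective. Hence every linear form on $H_4(\bar Z;\QQ)$ is a rational multiple of one given by
\begin{equation}\label{eq: xi}
\xi(M,\Sigma)=\sum_\nu\gen{a_\nu\cup b_\nu,[\Sigma_{i_\nu}]}.
\end{equation}
Here $a_\nu,b_\nu:H\to\ZZ$ vanish on $\mu_{i_\nu}$, and therefore define classes in $H^1(\Sigma_{i_\nu})$. Formula \eqref{eq: xi} makes sense for colorings by $\sfT:=(H,\{1,\dots,r\})$, where $H$ acts trivially. Assume that $\xi$ vanishes on $T$. We have to show that $\xi(M_\varphi)=0$.

We claim that $\xi$ vanishes on the mapping torus of every automorphism of $L_p$ as a $\sfT$-colored link. The link has only finitely many $\sfQ(C)$-colorings, because $Q$ is finite. So a power of the underlying diffeomorphism lifts to an automorphism of the $\sfQ(C)$-coloring. On the $\sfT$-coloring this lift differs from the given one by an element of $H$. The elements of $K$ act as automorphisms of the $\sfQ(C)$-coloring, and their image has finite index in $H$. Hence some power of the given automorphism comes from the $\sfQ(C)$-coloring. The claim follows by additivity.

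Let $f_j$ and $f'_j$ be equations of corresponding components of $C$ and $C'$. For $a:H\to\ZZ$, let $f^a$ be the rational function $\prod_jf_j^{a(\mu_j)}$. These functions define a map to $H\otimes\CC^\ast$ which induces the $\sfT$-coloring.

Let $p$ and $p'$ be matched points. In generic local coordinates, write
\[ f_j=u_j\prod_\alpha(y-y_\alpha(x)),\qquad f'_j=u'_j\prod_\alpha(y-y'_\alpha(x)), \]
with units $u_j,u_j'$ and Puiseux roots $y_\alpha,y'_\alpha$. The two germs have the same topological type, with the same distribution of branches among the components. So the bijection $y_\alpha\mapsto y'_\alpha$ can be chosen to commute with conjugation and to preserve the orders of all differences of roots. Replace each root and each unit by its linear interpolation with parameter $s\in\CC$. We obtain germs $f_{j,s}$ with $f_{j,0}=f_j$ and $f_{j,1}=f_j'$. Outside a finite set of values of $s$, the units do not vanish at the origin and the orders of the differences are constant. Let $U$ be the complement of this set. It contains $0$ and $1$, and the family is equisingular over $U$.

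Along a path $\sigma$ in $U$, the links sweep out a $\sfT$-colored cylinder $E_\sigma$, whose surface is a union of annuli. Put
\[ I(\sigma):=\frac1{(2\pi\sqrt{-1})^2}\sum_\nu\int d\log f_s^{a_\nu}\wedge d\log f_s^{b_\nu}, \]
where the $\nu$-th integral is taken over the annuli of color $i_\nu$. On a branch of this color with Puiseux parameter $t$, write $f_s^{a_\nu}=t^mv(t,s)$ and $f_s^{b_\nu}=t^nw(t,s)$ with units $v,w$. Let $\rho(s)$ be the product of the symbols $w(0,s)^m/v(0,s)^n$ over all $\nu$ and all such branches. It is a rational function of $s$ with no zeros or poles in $U$. Taking residues in $t$ gives
\[ I(\sigma)=\pm\frac1{2\pi\sqrt{-1}}\int_\sigma d\log\rho. \]
For a closed path, $I(\sigma)$ is the value of $\xi$ on a mapping torus, which is zero by the claim. Thus $\rho$ has no zeros or poles in $\CC$, and it is constant. It follows that $I(\sigma)=0$ for every path.

For each $p$, choose a path from $0$ to $1$, and glue $X$ to $-X'$ by the corresponding cylinders. Let $M$ be the resulting $\sfT$-colored pair. The cup products in \eqref{eq: xi} are integrals of the above $2$-forms. These forms vanish on the complex curves $C$ and $C'$, and the cylinders contribute zero. Hence $\xi(M)=0$. Finally, $M_\varphi$ is obtained from $M$ by regluing along automorphisms of the $\sfT$-colored links. By the claim, $\xi(M_\varphi)=0$.
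\end{proof}

\section{Generic pull-backs of large degree}\label{sec: stable}

In this section we prove the converse of Theorem~\ref{thm: invariance} for pull-backs.

\begin{thm}\label{thm: stable}
Let $\psi$ be an equivalence from $C$ to $C'$ with $\delta(\psi)=0$. Then there is $k_0\geq1$ such that $C^{[k_0l]}$ and $C'^{[k_0l]}$ have the same embedded topology for all sufficiently large $l$.
\end{thm}

We first replace curves by more flexible objects. Let $B\subset\CC^2$ be the unit ball.

\begin{defin}
A \textit{filling} is a pair $(Y,\Sigma)$, where $Y$ is obtained by puncturing $B$, and $\Sigma$ coincides near $\partial B$ with a union of lines through the origin. The \textit{slopes} of these lines are denoted by $t_1,\dots,t_d\in\PP^1$. In an \textit{isotopy of fillings}, the slopes and the removed balls may move.
\end{defin}

Let $C=\{F(x,y,w)=0\}$ be transversal to the line $w=0$ at infinity. As $\epsilon\to0$, the curve $C_\epsilon=\{F(x,y,\epsilon w)=0\}$ converges smoothly to $d$ lines away from the origin. A small isotopy straightens it outside $\frac12B$, and removing the Milnor balls gives a filling. Any filling isotopic to this one is said to \textit{represent} $C$. It carries a universal $\sfQ(C)$-coloring. One recovers $(\PP^2,C)$ up to homeomorphism by extending the lines and coning off the inner boundary components.

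Let $A=(A_0,A_1):\CC^2\to\CC^2$ be given by polynomials of degree $k$. Let $\Lambda_j$ be the preimage of the line of slope $t_j$. We call $A$ \textit{admissible} if $A^{-1}(0)$ consists of $k^2$ distinct points and the $\Lambda_j$ are smooth and transversal to the line at infinity. A generic $A$ is admissible. After multiplying $A$ by a large constant, $A^{-1}(B)$ consists of $k^2$ disjoint copies of $B$. Let $A^\ast\Sigma$ be the surface which is $\bigcup\Lambda_j$ outside these balls and a copy of $\Sigma$ in each of them. We regard it as a filling by shrinking and straightening it as above.

The proof of Theorem~\ref{thm: stable} needs three lemmas.

\begin{lem}\label{lem: model}
If $\Sigma$ represents $C$ and $A$ is admissible, then $A^\ast\Sigma$ represents $C^{[k]}$, and the pulled back coloring is universal.
\end{lem}

\begin{proof}
For a fixed $A$, only finitely many slopes violate admissibility. A small linear change of coordinates makes the slopes of $C$ avoid them. The paths of slopes in an isotopy can also be perturbed to avoid them, and then the isotopy pulls back. So we may assume that $\Sigma$ is the straightening of $C_\epsilon$ for a very small $\epsilon$.

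The extension of $A$ to $\PP^2$ is unramified over $B$ and transversal to the $d$ lines. Hence it is transversal to every surface in the straightening isotopy, and the preimages are transversal to the line at infinity. Thus $A^\ast\Sigma$ represents the preimage of $C_\epsilon$, which is a generic pull-back. The last assertion follows from Lemma~\ref{lem: pullback}.
\end{proof}

Let $\Sigma$ represent $C$. Choose a disc in $\PP^1$ containing the slopes, a section of the Hopf map $\partial B\to\PP^1$ over it, and a distinguished system of paths to the slopes. Reading the colors along these paths gives the \textit{word} $\bx=q_1\cdots q_d$ of $\Sigma$, with letters in $Q$. It determines the coloring of $\partial B$. Every orbit of $Q$ occurs in $\bx$. The elements $\mu(q_j)$ generate $G$ by Zariski's theorem on generic lines, and their product is $z$.

Moving the slopes along braids changes $\bx$ by the Hurwitz relations
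\[ q\,q'=(\mu(q)q')\,q. \]
All these changes are realized by isotopies of fillings. Let $\mcM$ be the monoid generated by $Q$ with these relations. The group with the same presentation is the associated group of the quandle. It is equal to $G$ because $Y$ is $2$-connected \cite[\S3]{fr}.

\begin{lem}\label{lem: words}
\begin{enumerate}
\item In $\mcM$, the word $\bx$ is central, $G$-invariant and divisible by every letter. Hence every word divides all large powers of $\bx$.
\item The word of $A^\ast\Sigma$ is $\bx^k$ in $\mcM$.
\item If $\Sigma'$ represents a curve with the same $\sfQ$ and the same $z$, then its word $\bx'$ satisfies $\bx^k=\bx'^k$ in $\mcM$ for some $k\geq1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $\bx\,q=(zq)\,\bx=q\,\bx$. Any letter $q$ of $\bx$ can be moved to the front unchanged, say $\bx=q\,\by$. Then
\[ \bx=(\mu(q)\by)\,q=q\,(\mu(q)\by)=\mu(q)\bx. \]
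The second equality holds because the product of the word $\mu(q)\by$ is $z\mu(q)^{-1}$, which fixes $q$. Thus $\bx$ is $G$-invariant. It is therefore divisible by every $gq_j$, that is, by every letter.

(ii) Choose the disc so that it avoids the critical values of $A$ on the line at infinity. Its preimage consists of $k$ discs. Each of them contributes a translate of $\bx$ by an element of $G$, and (i) applies.

(iii) By (i), inverting the central element $\bx$ turns $\mcM$ into a group, which must be $G$. Both words have image $z$ in $G$. Hence $\bx^n\bx'=\bx^{n+1}$ for large $n$, and similarly $\bx'^n\bx=\bx'^{n+1}$. It follows that $\bx^{2n}=\bx^n\bx'^n=\bx'^{2n}$.
\end{proof}

The next lemma supplies the handles. It is the only step of the construction which leaves the smooth category.

\begin{lem}\label{lem: supply}
Fix the slopes $t_1,\dots,t_d$ and an integer $g\geq3$. For every large $l$, there are an admissible $A$ of degree $l$ and disjoint $4$-balls $B_1,\dots,B_d$ in $\CC^2\setminus A^{-1}(0)$ with the following properties.
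\begin{enumerate}
\item $B_j$ is disjoint from $\Lambda_i$ for $i\neq j$.
\item $\Lambda_j\cap B_j$ is topologically ambiently isotopic, relative to $\partial B_j$, to a locally flat disc with $g$ unknotted handles attached in a smooth collar of its boundary.
\end{enumerate}
\end{lem}

\begin{proof}
We use the following known results.

The pretzel knot $P(-3,5,7)$ has Alexander polynomial $1$ and a quasipositive Seifert surface of genus one \cite{rudolph3}. Every quasipositive Seifert surface is isotopic to a subsurface of the fiber surface of the torus link $T(n,n)$ for some $n$ \cite{rudolph2}. Apply this to the boundary connected sum of $g$ copies of the pretzel surface. We obtain a subsurface $F_0$ of genus $g$ in the fiber surface, whose boundary is a knot with Alexander polynomial $1$.

Such a knot bounds a locally flat disc in the $4$-ball whose complement has fundamental group $\ZZ$ \cite[Theorem~11.7B]{fq}. Moreover, any two locally flat surfaces of the same genus $g\geq3$ which bound it, and whose complements have group $\ZZ$, are topologically ambiently isotopic relative to the boundary \cite[Theorem~1.2]{cp}. A pushed-in Seifert surface has group $\ZZ$. So the pushed-in surface $F_0$ has the form required in (ii).

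The Milnor fiber of $x^n+y^n$ is isotopic to the pushed-in fiber surface of $T(n,n)$. Push $F_0$ deeper than the rest of that surface. Then a smaller concentric ball meets the surface exactly in a pushed-in copy of $F_0$.

We may assume that $\Lambda_j=\{A_0=t_jA_1\}$ with $t_j\in\CC$. Choose distinct points $(x_j,y_j)\in\CC^2$. For large $l$, there are polynomials of degree at most $l$ which satisfy
\[ A_1\equiv1,\qquad A_0\equiv t_j+(x-x_j)^n+(y-y_j)^n \]
at $(x_j,y_j)$ modulo terms of order greater than $n$, for every $j$. A small Milnor ball of $\Lambda_j$ at this point misses $A^{-1}(0)$ and the other $\Lambda_i$. Now perturb $A$ slightly to an admissible map of degree $l$. The curve $\Lambda_j$ meets the Milnor ball in a smoothing of an ordinary $n$-fold point, which is isotopic to the Milnor fiber of $x^n+y^n$. The previous paragraph gives $B_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm: stable}]
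Identify the two quandles by $\psi$, and let $(Y,\Sigma)$ and $(Y',\Sigma')$ represent $C$ and $C'$. In Steps 1--3 we replace both curves by generic pull-backs several times. The product of the degrees used will be $k_0$. By Lemmas~\ref{lem: pullback} and~\ref{lem: model}, these replacements preserve $\sfQ$, the universality of the colorings, and the condition $\delta(\psi)=0$.

\medskip
\noindent\textit{Step 1: the outer boundaries.}
After a first pull-back we have $z=z'$. After a second one the two words are equal in $\mcM$, by Lemma~\ref{lem: words}. An isotopy of $\Sigma'$ then makes the slopes and the words coincide. So the colored boundaries on $\partial B$ agree. From now on we pull back both fillings by the same $A$. Then the pull-backs agree, with their colorings, outside $A^{-1}(B)$.

\medskip
\noindent\textit{Step 2: the homology class.}
Glue $Y$ to $-Y'$ by the identity on $\partial B$ and by a matching $\varphi$ on the inner boundary. Let $\eta\in H_4(Z)$ be the class of the result. The pairs $X$ and $X'$ are obtained from $Y$ and $Y'$ by attaching the same colored neighborhood of the line at infinity. Hence the image of $\eta$ in $H_4(\bar Z;\QQ)$ is $[M_\varphi]$, which lies in $T$. By Lemma~\ref{lem: central} (i), there is $m\geq1$ such that
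\[ m\eta=\nu+z\cdot\alpha\quad\text{in }H_4(Z). \]
Here $\alpha\in H_3(Z)$, and $\nu$ is an integral combination of mapping tori of automorphisms of the $L_p$.

By Alexander's theorem, $\alpha$ is the class of the colored closure of a braid $\beta$. Its coloring is given by a word $\by$ which is fixed by $\beta$. Choose a multiple $k$ of $m$ so large that $\by$ divides $\bx^k$, and pull back with degree $k$. The fiber class becomes $z^k$, and $\eta$ becomes
\[ k^2\eta=\frac{k^2}m\,\nu+\frac km\,(z^k\cdot\alpha). \]
We remove the first term by composing the matching with automorphisms of the links.

For the second term, apply the same isotopy to both fillings so that their word begins with $\by$. Extend $\beta$ by trivial strands. It fixes the word, so it defines an automorphism of the colored boundary $\partial B$. The mapping torus is a circle bundle over $\PP^1\times S^1$ with holonomy $z^k$. Its base is obtained from the closure of the extended braid in $S^3$ by surgery along the braid axis. The holonomy of the axis is trivial in $G/\gen{z^k}$, so the trace of this surgery is a colored bordism. The added strands form a split unlink, which bounds colored discs. By Lemma~\ref{lem: central} (ii), the mapping torus has class $\pm z^k\cdot\alpha$.

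Moving the slopes of $\Sigma'$ along $\beta^{\pm k/m}$ is an isotopy of fillings. It changes the gluing along $\partial B$ by the corresponding power of this automorphism. With the right sign it removes the second term. So we may assume that $\eta=0$.

\medskip
\noindent\textit{Step 3: the homotopy class.}
By Cerf's theorem, the matching extends over the removed balls. By the disc theorem, an isotopy of $\Sigma'$ relative to $\partial B$ then makes $Y'=Y$ and the matching the identity. Choose classifying maps $u,u':Y\to Z$ which agree on $\partial Y$.

Up to homotopy, $Y$ is obtained from $\partial Y$ by attaching $1$-cells and one $4$-cell. Since $Z$ is simply connected, $u'$ is homotopic relative to $\partial Y$ to the sum of $u$ and an element $\gamma\in\pi_4(Z)$. The Hurewicz image of $\gamma$ is $-\eta=0$. As $Z$ is $2$-connected, Whitehead's exact sequence
\[ \pi_3(Z)\otimes\ZZ/2\to\pi_4(Z)\to H_4(Z) \]
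gives $2\gamma=0$. Pull back once more with degree $2$. The new classifying maps differ by $\gamma$ in each of four balls and agree elsewhere. Hence they are homotopic relative to the boundary.

By Proposition~\ref{prop: handles}, the fillings become isotopic relative to the boundary after unknotted handles are attached. Corresponding components have the same genus, so they receive the same number of handles. We may attach more handles to both. Thus there is $g\geq3$ with the following property:
\begin{equation}\label{eq: exchange}
\parbox{0.8\textwidth}{if $g$ unknotted handles are attached next to each of the circles in $\partial B$, then $\Sigma$ and $\Sigma'$ become isotopic relative to $\partial Y$.}
\end{equation}

\medskip
\noindent\textit{Step 4: exchanging the copies.}
The fillings now represent $C^{[k_0]}$ and $C'^{[k_0]}$. Let $l$ be large, and take $A$ from Lemma~\ref{lem: supply}. Scale $A$ so that $A^{-1}(B)$ misses the balls $B_j$. A homeomorphism $h$ supported in $\bigcup B_j$ changes $A^\ast\Sigma$ so that $g$ unknotted handles appear on each $\Lambda_j$.

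The surface $\Lambda_j\setminus(B_j\cup A^{-1}(B))$ is connected, since each removed piece has connected boundary. So we can slide these handles, for all $j$, into the first ball of $A^{-1}(B)$. By \eqref{eq: exchange}, an isotopy in that ball replaces $\Sigma$ with the handles by $\Sigma'$ with the handles. We slide the handles out of this ball and into the next one, and repeat. After $l^2$ repetitions we slide them back to the balls $B_j$ and apply $h^{-1}$. The result is $A^\ast\Sigma'$.

All these moves are compactly supported and fix the inner boundary spheres. So their composition extends over the cones and over the line at infinity. By Lemma~\ref{lem: model}, it gives a homeomorphism $(\PP^2,C^{[k_0l]})\to(\PP^2,C'^{[k_0l]})$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm: main} and~\ref{thm: complete}]
A homeomorphism of $\PP^2$ acts on $H_2(\PP^2)$ by $\pm1$, and complex conjugation acts by $-1$. Hence (i) implies (iii) by Theorem~\ref{thm: invariance} and Lemma~\ref{lem: pullback}. Theorem~\ref{thm: stable} shows that (iii) implies (ii), and (ii) clearly implies (i). Theorem~\ref{thm: complete} now follows from Theorem~\ref{thm: vanishing}.
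\end{proof}

We end with two special cases. For $m\geq1$, let $\phi$ be the abelian cover of $\PP^2$ with Galois group $H_1(\PP^2\setminus C;\ZZ/m)$. Let $\mcS_m(C)$ be its splitting graph, including the branch locus. Its vertices are the irreducible components of $\phi^{-1}(C)$ and the points over the singular points of $C$, and its edges are the local branches at those points.

\begin{cor}\label{cor: abelian}
Let $C$ and $C'$ have abelian fundamental groups and at most two branches at each point. Let $m\geq1$ be a common multiple of the local intersection numbers between distinct components of either curve. Then $C$ and $C'$ are stably equivalent if and only if there are
\begin{enumerate}
\item an equivalence $\theta$ of their combinatorics, and
\item an isomorphism $\mcS_m(C)\to\mcS_m(C')$ over $\theta$ which is equivariant for $\mu_i\mapsto\varepsilon\mu'_{\theta(i)}$, where $\varepsilon=\pm1$ does not depend on $i$.
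\end{enumerate}
\end{cor}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm: main} and Remark~\ref{rem: graph}. For the converse, we may assume $\varepsilon=1$ after conjugating $C'$. Since $\gen z$ injects into $G^{\rm ab}$, we have $G=\ZZ^r$. At a point of $C_i\cap C_j$ with intersection number $n$, the longitude of the branch of $C_i$ is $n\mu_j$ modulo $\mu_i$. Hence $mG\subset P_i$. So $Q$ is finite, and it is the set of irreducible components of $\phi^{-1}(C)$. The isomorphism of graphs therefore gives an isomorphism $\psi$ of quandles with $\psi(z)=z'$.

It remains to match the colored links. For a knot, the coloring is determined by the orbit of its colors. For a link with two components, consider the universal abelian cover of its complement. Its deck group $\ZZ^2$ acts transitively on the pairs consisting of one lift of each boundary torus. So the coloring is determined by one pair of colors which occur over the two branches on a common component of the bundle. Such a pair is given by two edges of $\mcS_m(C)$ at a common point. Thus $\psi$ is an equivalence, and Theorem~\ref{thm: complete} applies.
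\end{proof}

\begin{cor}\label{cor: cyclic}
Let $C$ and $C'$ be irreducible curves with the same combinatorics and cyclic fundamental groups. Then $C^{[k]}$ and $C'^{[k]}$ have the same embedded topology for all sufficiently large $k$.
\end{cor}

\begin{proof}
Here $G=\ZZ$ and $Q$ is a point. Every link has a unique coloring, the two words are equal, and $Z$ is contractible. So \eqref{eq: exchange} holds without any preliminary pull-back, and Step 4 applies with $k_0=1$.
\end{proof}

\end{document}
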